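# The exact reliability function of the five-input typewriter channel above rate 1.1896

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the typewriter channel with five inputs and crossover probability 1/2, we prove that $E(R)=\log(5/2)-R$ for $1.1896\le R<\log(5/2)$. This determines the reliability function on 82% of the interval between the zero-error capacity and the capacity. On the rest of the interval we determine it within a factor of 1.051. The main tool is a reverse union bound, derived from the logarithmic Sobolev inequality. We also improve the upper bound for every larger odd alphabet.

## 1. Previous and new results

Logarithms are to base 2, and $h$ is the binary entropy function. Let $q\ge5$ be odd. The channel maps $x\in\mathbb Z_q^n$ to $Y=x+Z$, where $Z$ is uniform on $\{0,1\}^n$. Its capacity is $C=\log(q/2)$. Let $P_e(M,n)$ be the least average error probability of a code with $M$ words of length $n$, and let
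$$E(R)=\limsup_{n\to\infty}-\tfrac1n\log P_e(\lceil2^{nR}\rceil,n).$$

Put
$$s=\frac1{\cos(\pi/q)},\qquad Q=1+s,\qquad \theta=\frac qQ .$$
For $q=5$ we have $Q=\theta=\sqrt5$, and $C_0=\log\sqrt5$ is the zero-error capacity (Shannon, Lovász). The interval of interest is then $(C_0,C)\approx(1.16096,\,1.32193)$.

For $0\le\tau\le s/Q$, define
$$r(\tau)=\log\theta+h(\tau)+\tau\log s,\qquad 
\delta(\tau)=\frac{\big(\sqrt{s(1-\tau)}-\sqrt\tau\big)^2}{Q}.$$
The function $r$ increases, and $\delta$ decreases from $s/Q$ to $0$. Define $\delta_{LP}$ by $\delta_{LP}(r(\tau))=\delta(\tau)$. Finally, set
$$\tau_1=\frac12-\frac{\sqrt s}{Q},\qquad R_1=r(\tau_1),\qquad 
\kappa_0=\Big(\frac32-\sqrt2\Big)\log e=0.12376\ldots$$
Writing $s/Q=\sin^2\gamma$ gives $\delta(\sin^2\eta)=\sin^2(\gamma-\eta)$ and $\tau_1=\sin^2(\gamma-\pi/4)$. Hence $\delta(\tau_1)=1/2$.

### Previous results

**Lower bounds.** Random coding gives $E(R)\ge C-R$ [3]. For $q=5$, Dalai and Polyanskiy [1] improved this slightly for $R$ below about $1.1663$. In particular, they proved $E(C_0^+)\ge\frac25\log\frac43>0.1660$.

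**Upper bounds.** The same paper proves $E(R)\le\delta_{LP}(R)$. For $q=5$ it deduces $E(C_0^+)\le0.553$ and $E(R)\le3.44\,(C-R)$.

The best upper bound I know is the distance-spectrum bound in the journal version [2]. As I recall it, that bound is a maximum over $a\le b\le\delta_{LP}(R)$ of
$$\min\big\{a,\ b-\min\{R-\log q+h(b)+b,\ a/2\}\big\}.$$
This formula is used only for comparison. Taking $a=b=\delta_{LP}(R)$ shows that the bound is at least $\delta_{LP}(R)/2$, which exceeds $0.2$ on $(\log\theta,C)$. Even combined with the straight-line bound [4], it therefore gives nothing below
$$0.2\,\frac{C-R}{C-\log\theta}.$$
For $q=5$ this exceeds $1.24\,(C-R)$. To my knowledge, $E(R)$ was not known at any rate in $(C_0,C)$.

### New results

**Theorem 1.** Let $q=5$, so that $R_1=1.18954\ldots$

**(a)** For $R_1\le R<C$,
$$\boxed{E(R)=\log(5/2)-R.}$$

**(b)** More precisely, for each $R\in(R_1,C)$ there are $c>0$ and $n_0$ with the following property. If $n\ge n_0$, $2^{nR}\le M\le(5/2)^n$ and $\rho=M(2/5)^n$, then
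$$\frac{c\,\rho}{(\log(2/\rho))^{3/2}}\le P_e(M,n)\le\frac\rho2 .$$

**(c)** For $C_0<R\le R_1$,
$$E(R)\le\log5-R-h(\delta_{LP}(R)).$$

**Theorem 2.** For every odd $q\ge5$ and $\log\theta<R<C$,
$$E(R)\le\max\Big\{\kappa_0,\ \frac sQ\log s\Big\}\,\frac{C-R}{C-\log\theta}.$$

The maximum is $0.16901\ldots$ for $q=5$ and is $\kappa_0$ for $q\ge7$. Both values are below $0.2$, so Theorem 2 improves the earlier upper bounds at every rate in its range. For $q=5$ we obtain
$$C-R\le E(R)\le1.051\,(C-R)\quad\text{on }(C_0,C),\qquad 0.1660<E(C_0^+)<0.1691 .$$

The proof has three steps. Section 3 shows that the union bound is tight up to a constant for every code whose maximal error exponent exceeds $\kappa_0$. Section 4 bounds the union bound from below by linear programming. Section 5 combines these and uses shortening to reach all rates up to capacity.

## 2. Notation

A code $\mathcal C$ is a list of $M$ words in $\mathbb Z_q^n$, with repetitions allowed. Its *density* is $\rho=M(2/q)^n$. Let $N(y)$ count the codewords $x$ compatible with $y$, meaning that $y\in x+\{0,1\}^n$.

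Let $X$ be a uniform codeword and $Y=X+Z$. Then $\Pr[Y=y]=N(y)/(M2^n)$. Define
$$\varepsilon_x=\Pr[N(x+Z)\ge2],\qquad \varepsilon(\mathcal C)=\Pr[N(Y)\ge2],\qquad U(\mathcal C)=\mathbb E[N(Y)-1].$$
Given $Y$, all compatible messages are equally likely. The optimal decoder therefore has error probability $P_e(\mathcal C)=\mathbb E[1-1/N(Y)]$, and
$$\tfrac12\varepsilon(\mathcal C)\le P_e(\mathcal C)\le\tfrac12U(\mathcal C).\tag{1}$$
For independent uniform codewords, the mean of $U$ is $(M-1)(2/q)^n$. This gives the random coding bounds
$$P_e(M,n)\le\rho/2,\qquad E(R)\ge C-R.\tag{2}$$

Let $d(x,x')$ be the Hamming distance if $x-x'\in\{0,\pm1\}^n$, and $\infty$ otherwise. For a code with distinct words, put
$$A_d=\frac1M\#\{(x,x')\in\mathcal C^2:d(x,x')=d\}.$$
The word $x'$ is compatible with $x+Z$ with probability $2^{-d(x,x')}$. Thus $A_0=1$ and
$$U(\mathcal C)=\sum_{d=1}^nA_d2^{-d}.\tag{3}$$

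## 3. A reverse union bound

**Lemma 3.** Let $\kappa>\kappa_0$. If $\varepsilon_x\le2^{-\kappa n}$ for every codeword $x$, then
$$U(\mathcal C)\le\big(1-\sqrt{\kappa_0/\kappa}\big)^{-2}\,\varepsilon(\mathcal C).$$

*Proof.* We use Gross's logarithmic Sobolev inequality [5]. For $f:\{0,1\}^n\to\mathbb R$ and uniform $Z$, it states that
$$\mathbb E[f^2\ln f^2]-\mathbb E[f^2]\ln\mathbb E[f^2]\le\frac12\sum_{i=1}^n\mathbb E\big(f(Z)-f(Z^i)\big)^2,$$
where $Z^i$ is $Z$ with bit $i$ flipped. If the support of $f$ has measure at most $\alpha$, Jensen's inequality shows that the left side is at least $\ln(1/\alpha)\,\mathbb E f^2$.

Apply this to
$$f_x(z)=\sqrt{N(x+z)}-1,$$
whose support has measure $\varepsilon_x$. Averaging over codewords gives
$$\kappa n\ln2\cdot\mathbb E f_X(Z)^2\le\frac12\sum_{i=1}^n\mathcal D_i,\qquad 
\mathcal D_i=\mathbb E\big(f_X(Z)-f_X(Z^i)\big)^2.\tag{4}$$

Put $c_0=\frac32-\sqrt2$ and $V=\mathbb E[N(Y)\mathbf 1_{N(Y)\ge2}]$. We claim that
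$$\mathcal D_i\le2c_0V.\tag{5}$$

Fix $i$ and an output $w\in\mathbb Z_q^{n-1}$ on the other coordinates. Let $m_j=m_j(w)$ count the codewords that have $x_i=j$ and are compatible with $w$. Completing $w$ by $y_i=j$ gives an output with $N_j=m_{j-1}+m_j$ compatible codewords. Hence
$$\mathcal D_i=\frac1{M2^{n-1}}\sum_w\sum_{j\in\mathbb Z_q}m_j\big(\sqrt{N_j}-\sqrt{N_{j+1}}\big)^2.$$
Both $N_j$ and $N_{j+1}$ are at least $m_j$, so
$$\big(\sqrt{N_j}-\sqrt{N_{j+1}}\big)^2\le\big(\sqrt{N_j}-\sqrt{m_j}\big)^2+\big(\sqrt{N_{j+1}}-\sqrt{m_j}\big)^2.$$
After regrouping, the sum over $j$ is at most $\sum_j\Phi(m_{j-1},m_j)$, where
$$\Phi(a,b)=a\big(\sqrt{a+b}-\sqrt a\big)^2+b\big(\sqrt{a+b}-\sqrt b\big)^2.$$

The function $\Phi$ is homogeneous of degree two. When $a+b=1$, put $p=\sqrt a+\sqrt b\in[1,\sqrt2]$. Expanding gives
$$\Phi=2-3p+p^3-\tfrac12(p^2-1)^2.$$
The derivative in $p$ is $(p^2-1)(3-2p)\ge0$, and the value at $p=\sqrt2$ is $c_0$. So $\Phi(a,b)\le c_0(a+b)^2$ for all $a,b\ge0$.

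Also, $\Phi(a,b)=0$ when $ab=0$. The $m_j$ are integers, so terms with $N_j\le1$ vanish. Therefore
$$\mathcal D_i\le\frac{c_0}{M2^{n-1}}\sum_yN(y)^2\mathbf 1_{N(y)\ge2}=2c_0V,$$
which proves (5).

By (4) and (5), $\mathbb E f_X(Z)^2\le(\kappa_0/\kappa)V$. We also have the identity
$$\sqrt{N(Y)}\,\mathbf 1_{N(Y)\ge2}=f_X(Z)+\mathbf 1_{N(Y)\ge2}.$$
The triangle inequality in $L^2$ now gives
$$\sqrt V\le\sqrt{\kappa_0/\kappa}\,\sqrt V+\sqrt{\varepsilon(\mathcal C)}.$$
Since $U(\mathcal C)\le V$, the lemma follows. ∎

## 4. A lower bound on the union bound

**Lemma 4.** Fix $0<\tau\le\tau_1$. There are positive numbers
$$\beta_n=2^{-n(1-h(\delta(\tau)))+o(n)}$$
such that, for all large $n$, every code with $M\ge4n2^{nr(\tau)}$ distinct words satisfies $U(\mathcal C)\ge\rho\beta_n$. If $\tau=\tau_1$, one can take $\beta_n=\Omega(n^{-3/2})$.

The Delsarte-type inequalities in Step 2 below come from [1]. Step 3 uses a variant of the polynomial of McEliece, Rodemich, Rumsey and Welch [6], in the eigenvector form of Barg–Nogin and Navon–Samorodnitsky. Applying such polynomials to distance distributions goes back to Kalai–Linial and Litsyn. Step 4 lets us bound the entire sum (3) at once.

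*Proof.*

**Step 1: Krawtchouk polynomials with real parameter $Q$.** Put $\chi(0)=s$ and $\chi(1)=-1$. For $\xi\in\{0,1\}^n$ of weight $d$, define
$$K_\ell(d)=\sum_{|S|=\ell}\ \prod_{i\in S}\chi(\xi_i),\qquad 0\le\ell\le n.$$
In particular, $K_0=1$ and $K_1(d)=sn-Qd$.

If the $\xi_i$ are independent with $\Pr[\xi_i=1]=s/Q$, then $\chi(\xi_i)$ has mean $0$ and variance $s$. So the $K_\ell$ are orthogonal for the probability measure
$$\mu(d)=\binom nd s^dQ^{-n},$$
with $\|K_\ell\|^2=\binom n\ell s^\ell=K_\ell(0)$. Write $k_\ell=K_\ell/\|K_\ell\|$.

Let $\mathcal P$ be the cone of nonnegative combinations of the $K_\ell$, viewed as functions on $\{0,\dots,n\}$. Since $\chi^2=s+(s-1)\chi$ and $s\ge1$, this cone is closed under products. The same identity gives
$$K_1k_\ell=a_\ell k_{\ell+1}+(s-1)\ell\,k_\ell+a_{\ell-1}k_{\ell-1},\qquad a_\ell=\sqrt{s(\ell+1)(n-\ell)}.\tag{6}$$

Next, $s(\chi(1)-\chi(0))=-Q\chi(0)$ and $\chi(0)-\chi(1)=-Q\chi(1)$. Applying these identities in each coordinate and summing gives
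$$s(n-d)K_\ell(d+1)+dK_\ell(d-1)=\big(s(n-d)+d-Q\ell\big)K_\ell(d).\tag{7}$$

**Step 2: positivity.** On $\mathbb Z_q$, define
$$g_0=\mathbf 1_{\{0\}}+\tfrac s2\mathbf 1_{\{\pm1\}},\qquad g_1=s\mathbf 1_{\{0\}}-\tfrac s2\mathbf 1_{\{\pm1\}}.$$
Their Fourier transforms are $1+s\cos(2\pi\omega/q)$ and $s-s\cos(2\pi\omega/q)$. Both are nonnegative, the first because $q$ is odd. Hence
$$F_\ell(x)=\sum_{|S|=\ell}\ \prod_{i\in S}g_1(x_i)\prod_{i\notin S}g_0(x_i)$$
has a nonnegative Fourier transform. It equals $(s/2)^dK_\ell(d)$ when $d=d(x,0)$ is finite, and it vanishes otherwise.

With $B_d=(s/2)^dA_d$, it follows that
$$\sum_dB_dK_\ell(d)=\frac1{Mq^n}\sum_\omega\widehat F_\ell(\omega)\,|\widehat{\mathbf 1_{\mathcal C}}(\omega)|^2\ge0.$$
For $\ell=0$, the term $\omega=0$ alone contributes $M\theta^{-n}$. Thus
$$\sum_{d=0}^nB_d\Lambda(d)\ge M\theta^{-n}\,\mathbb E_\mu\Lambda\qquad\text{for all }\Lambda\in\mathcal P.\tag{8}$$

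**Step 3: the test function.** Let $t=\lfloor\tau n\rfloor$. Consider the symmetric tridiagonal matrix indexed by $0,\dots,t$, with diagonal entries $(s-1)\ell$ and off-diagonal entries $a_\ell$. Its largest eigenvalue $\lambda\ge0$ has a nonnegative unit eigenvector $v$. Put
$$P=\sum_{\ell=0}^tv_\ell k_\ell,\qquad \Lambda=(K_1-\lambda+1)P^2.$$
By (6), $(K_1-\lambda)P=a_tv_tk_{t+1}$. Consequently
$$\Lambda=P^2+a_tv_tk_{t+1}P\in\mathcal P,\qquad \mathbb E_\mu\Lambda=\mathbb E_\mu P^2=1.$$

To estimate $\lambda$, take the Rayleigh quotient of the indicator vector of the last $\lceil\sqrt n\rceil$ indices. This gives
$$\lambda\ge n\Big((s-1)\tau+2\sqrt{s\tau(1-\tau)}\Big)-O(\sqrt n)=n\big(s-Q\delta(\tau)\big)-O(\sqrt n).$$
So, for a suitable constant $b>0$,
$$\Lambda(d)\le0\quad\text{whenever}\quad d>D:=\lceil n\delta(\tau)+b\sqrt n\rceil.\tag{9}$$
Since $1/2\le\delta(\tau)<1$, we have $\lceil n/2\rceil\le D\le n$ for large $n$.

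For $n\ge2$ we have $sn+1\le2n$, so $\Lambda(d)\le2nP(d)^2$ for all $d$. By Cauchy–Schwarz,
$$\Lambda(0)\le2n\sum_{\ell\le t}\binom n\ell s^\ell\le2n\,2^{n(h(\tau)+\tau\log s)}\le\tfrac12M\theta^{-n}.\tag{10}$$
The middle inequality bounds the sum by $z^{-\tau n}(1+sz)^n$ with $z=\tau/(s(1-\tau))\le1$. The last inequality is the hypothesis on $M$.

**Step 4: a pointwise bound.** We show that
$$s^dP(d)^2\le Q^n\Big/\binom nD\qquad\text{for }0\le d\le D.\tag{11}$$
For $n/2\le d\le D$, this follows from $\mu(d)P(d)^2\le1$ and $\binom nd\ge\binom nD$. It remains to prove that $s^{d/2}P(d)$ is positive and nondecreasing for $0\le d\le\lceil n/2\rceil$.

Fix $\ell\le t$ and put $u_d=s^{d/2}K_\ell(d)$. Equation (7) becomes
$$(n-d)u_{d+1}+du_{d-1}=\frac{s(n-d)+d-Q\ell}{\sqrt s}\,u_d.$$
For $d\le n/2$, the numerator is at least $Qn/2-Q\tau_1n=n\sqrt s$. If $u_d>0$, it follows that
$$(n-d)(u_{d+1}-u_d)\ge d\,(u_d-u_{d-1}),$$
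where the right side is zero for $d=0$. Since $u_0>0$, induction gives
$$0<u_0\le u_1\le\dots\le u_{\lceil n/2\rceil}.$$
The function $P$ is a nonzero nonnegative combination of these $K_\ell$, so (11) follows.

**Step 5: conclusion.** By (3), $U(\mathcal C)=\sum_{d\ge1}B_ds^{-d}$. Combining (8)–(11) with $B_0=1$ gives
$$\frac M{2\theta^n}\le\sum_{d=1}^DB_d\Lambda(d)\le\frac{2nQ^n}{\binom nD}\,U(\mathcal C).$$
Since $Q\theta=q$, this says that $U(\mathcal C)\ge\rho\beta_n$, where
$$\beta_n=\frac1{4n}\,2^{-n}\binom nD.$$
Stirling's formula gives the stated exponent. If $\tau=\tau_1$, then $D=n/2+O(\sqrt n)$, so $\beta_n=\Omega(n^{-3/2})$. ∎

## 5. Proofs of the theorems

**Proposition 5.** Fix $\kappa>\kappa_0$ and $0<\tau\le\tau_1$. There is $c>0$ such that, for all large $n$, every code with $M\ge8n2^{nr(\tau)}$ words satisfies
$$\varepsilon(\mathcal C)\ge c\min\{2^{-\kappa n},\ \rho\beta_n\}.$$

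*Proof.* Write $\varepsilon=\varepsilon(\mathcal C)$. We may assume $2\varepsilon\le2^{-\kappa n}$.

Let $\mathcal C'$ consist of the codewords with $\varepsilon_x\le2\varepsilon$. By Markov's inequality it has at least $M/2$ words. They are distinct, because a repeated word has $\varepsilon_x=1$. Deleting words cannot increase any $\varepsilon_x$, so Lemmas 3 and 4 both apply to $\mathcal C'$. They give
$$\tfrac12\rho\beta_n\le U(\mathcal C')\le2\big(1-\sqrt{\kappa_0/\kappa}\big)^{-2}\varepsilon.\qquad∎$$

The next lemma is a finite-length form, for this channel, of the straight-line argument of Shannon, Gallager and Berlekamp [4].

**Lemma 6.** Let $\mathcal C$ have length $n$ and density $\rho$, and let $1\le m\le n$. There is a code $\mathcal C'$ of length $m$ and density at least $\rho/2$ with $\varepsilon(\mathcal C')\le2\varepsilon(\mathcal C)$.

*Proof.* For $w\in\mathbb Z_q^{n-m}$, let $\mathcal C_w$ list the length-$m$ prefixes of the codewords whose suffix is compatible with $w$. Let $\rho_w$ be its density, and let $W$ be the suffix of $Y$. Then
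$$\Pr[W=w]=\frac{|\mathcal C_w|}{M2^{n-m}}=\frac{\rho_w}{\rho}\,q^{-(n-m)}.$$
Hence $\Pr[\rho_W\ge\rho/2]\ge1/2$.

Given $W=w$, the message is uniform on $\mathcal C_w$, and the prefix noise is independent and uniform. So $\mathbb E\,\varepsilon(\mathcal C_W)=\varepsilon(\mathcal C)$. Some $w$ with $\rho_w\ge\rho/2$ therefore has $\varepsilon(\mathcal C_w)\le2\varepsilon(\mathcal C)$. ∎

### Proof of Theorem 1

We need one numerical fact for $q=5$:
$$C-R_1>\kappa_0.\tag{12}$$
Since $s/Q^2=(\sqrt5-1)/5>0.497^2$, we have $\tau_1<0.003$. Using $h(\tau)\le\tau\log(e/\tau)$,
$$R_1-C_0<0.003\log(es/0.003)<0.033.$$
Since $C-C_0>0.160$, we get $C-R_1>0.127>\kappa_0$.

**Part (c).** Let $C_0<R\le R_1$, and take $\tau>0$ with $r(\tau)<R$. By (12), we may apply Proposition 5 with $\kappa=C-R_1$. Together with (1), it gives
$$E(R)\le\max\{C-R_1,\ C-R+1-h(\delta(\tau))\}=\log5-R-h(\delta(\tau)).$$
Now let $r(\tau)\uparrow R$.

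**Part (b).** The upper bound is (2). For the lower bound, use (12) to choose $\kappa$ with
$$\max\{\kappa_0,\ C-R\}<\kappa<C-R_1.$$
Choose an integer $m_0\ge1$ such that, at every length $m\ge m_0$, Proposition 5 applies with $\tau=\tau_1$ and
$$2^{m(C-\kappa)-1}\ge8m2^{mR_1}.$$

Let $n\ge m_0$, and let $\mathcal C$ be any code with $M$ in the stated range. Put
$$\Delta=\log(1/\rho)\in[0,\,n(C-R)],\qquad m=\max\{m_0,\lceil\Delta/\kappa\rceil\}.$$
Then $m\le n$ and $\Delta/\kappa\le m\le m_0+\Delta/\kappa$.

Lemma 6 gives a code $\mathcal C'$ of length $m$ and density at least $\rho/2\ge2^{-\kappa m-1}$. This code has at least $2^{m(C-\kappa)-1}$ words, so Proposition 5 applies to it. For constants $c_1,c_2>0$ depending only on $R$,
$$2\varepsilon(\mathcal C)\ge\varepsilon(\mathcal C')\ge c_1\min\{2^{-\kappa m},\ \rho m^{-3/2}\}\ge\frac{c_2\,\rho}{(1+\Delta)^{3/2}}.$$
The last step uses $2^{-\kappa m}\ge2^{-\kappa m_0}\rho$ and $m=O(1+\Delta)$. Since $1+\Delta=\log(2/\rho)$, inequality (1) finishes the proof.

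**Part (a).** For $R>R_1$, apply (b) with $M=\lceil2^{nR}\rceil$. For $R=R_1$, combine (c), the equality $\delta_{LP}(R_1)=1/2$, and (2). ∎

### Proof of Theorem 2

Fix $\kappa>\kappa_0$ and $R'\in(\log\theta,R)$. Choose $\tau\in(0,\tau_1]$ with $r(\tau)<R'$. Given a code $\mathcal C$ with $\lceil2^{nR}\rceil$ words, apply Lemma 6 with
$$m=\Big\lceil n\,\frac{C-R}{C-R'}\Big\rceil\le n.$$
The resulting code has density at least $2^{-m(C-R')-1}$, and hence at least $2^{mR'-1}$ words. For large $n$, Proposition 5 gives
$$-\log\varepsilon(\mathcal C)\le m\max\{\kappa,\ C-R'+1-h(\delta(\tau))\}+o(m).$$
Since $1/2\le\delta(\tau)\le s/Q$ and $R'>\log\theta$,
$$C-R'+1-h(\delta(\tau))\le\log Q-h(s/Q)=\frac sQ\log s.$$
By (1), it follows that
$$E(R)\le\max\Big\{\kappa,\ \frac sQ\log s\Big\}\frac{C-R}{C-R'}.$$
Let $\kappa\downarrow\kappa_0$ and $R'\downarrow\log\theta$. ∎

## 6. What remains open

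For $q=5$, the lower bound of [1] is now known to be exact on $[R_1,C)$. On $(C_0,R_1)$ it is within a factor of 1.051 of the truth, but the exact value there remains open. The least rate from which $E(R)=C-R$ holds lies between $1.1662$ (by [1]) and $1.1896$. For $q\ge7$, inequality (12) fails, so the method gives Theorem 2 but no exact value.

## References

1. M. Dalai and Y. Polyanskiy, *Bounds on the reliability of a typewriter channel*, ISIT 2016 (the source paper).
2. M. Dalai and Y. Polyanskiy, *Bounds on the reliability function of typewriter channels*, IEEE Trans. Inf. Theory 64 (2018).
3. R. G. Gallager, *A simple derivation of the coding theorem and some applications*, IEEE Trans. Inf. Theory 11 (1965).
4. C. E. Shannon, R. G. Gallager and E. R. Berlekamp, *Lower bounds to error probability for coding on discrete memoryless channels I, II*, Information and Control 10 (1967).
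5. L. Gross, *Logarithmic Sobolev inequalities*, Amer. J. Math. 97 (1975).
6. R. J. McEliece, E. R. Rodemich, H. Rumsey and L. R. Welch, *New upper bounds on the rate of a code via the Delsarte–MacWilliams inequalities*, IEEE Trans. Inf. Theory 23 (1977).
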